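\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}

\title{A short Fourier proof of the LAN property of the\\
birth-death-move process with mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a birth-death-move process with mutations, finitely many labelled particles
diffuse, appear, disappear and switch labels, at rates that depend on their
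configuration. Balsollier and Lavancier showed that parametric models of this
kind are locally asymptotically normal. We obtain their theorem from a single
computation, that of the joint characteristic function of the log-likelihood
ratio and the score. The proof consists of an exact identity, a Taylor
expansion and a law of large numbers. It uses no truncation, no martingale
central limit theorem and no stochastic calculus for jump processes. It also
identifies the exact correction that is needed when the set of possible jumps
varies with the parameter.
\end{abstract}

\section{Introduction}

This note concerns the likelihood of birth-death-move processes with mutations
(BDMM). Such a process describes a finite cloud of labelled particles that
follow a diffusion, interrupted by three kinds of jumps: a particle is added,
is removed, or receives a new label. The model without mutations is due to
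\cite{LL}, where it serves to analyse protein traffic in cells, and its ergodic
theory is developed in \cite{LLM}. Balsollier and Lavancier \cite{BL} added the
mutations and considered one trajectory observed on $[0,t]$, the rates, the
jump laws and the drift depending on a parameter. Their main result,
\cite[Theorem~2]{BL}, is the local asymptotic normality (LAN) of this
experiment as $t\to\infty$.

The proof in \cite{BL} follows the scheme of Luschgy \cite{Lu} and L\"ocherbach
\cite{Lo}. The log-likelihood ratio is cut into seven terms, which are expanded
separately. Each jump term leaves three remainders, two of which have to be
truncated. The cross brackets are then shown to vanish, and the limit law of
the score is taken from the theory of recurrent Markov processes \cite{HL}.
A separate control of martingale and compensator remainders is also the method
of the recent work \cite{DLV} on interacting neurons. General criteria are
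available for Markov models \cite{HJL}, and in terms of Hellinger processes and
Lindeberg conditions \cite{Dz}, \cite[Chapter~X]{JS}. They shorten an
application by moving these estimates into the proof of the criterion.

We take a route on which these remainders never appear. Let $\Lambda_t$ be the
local log-likelihood ratio in the direction $h$, let $M(t)$ be the normalised
score and let $J$ be the Fisher information. When the possible jumps do not
depend on the parameter, we show directly that, for $p\in\R$ and
$q\in\R^\ell$,
\[
\E\,e^{\ii p\Lambda_t+\ii q^TM(t)}\longrightarrow
\exp\Big(-\frac{\ii p}{2}\,h^TJh-\frac12\,(ph+q)^TJ(ph+q)\Big).
\]
The choice $p=0$ gives the central limit theorem for the score, and the choice
$q=-ph$ gives the LAN expansion. The computation is short because a jump whose
rate is multiplied by $1+a$ contributes $(1+a)^{\ii p}$ instead of $\log(1+a)$.
The former is bounded, so one quadratic estimate covers small and large jumps
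alike, and dominated convergence does the rest.

The tools are classical. Computing characteristic functions with a complex
exponential martingale is a standard way to prove limit theorems
\cite[Chapter~VIII]{JS}, and for $q=0$ the above expectation is a Hellinger
integral of imaginary order. The closest precedent we know is the Poisson case,
where Liese and Lorz \cite{LiLo} characterise LAN by means of Hellinger
integrals and of the infinitely divisible law of the log-likelihood ratio. Our
contribution is to treat $\Lambda_t$ and $M(t)$ jointly for the BDMM process,
and to observe that nothing else is then required.

Section~\ref{sec:def} recalls the model. Section~\ref{sec:LAN} states the
theorem and compares it with the wording of \cite{BL}, which needs a correction
when the possible jumps vary with the parameter. Section~\ref{sec:disc}
contains some comments. The complete proof is in Appendix~\ref{app:proof}.
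Appendix~\ref{app:anc} recovers two side statements of \cite{BL} on which the
proof does not depend.

\section{Definition of the BDMM process}\label{sec:def}

\subsection{State space}

A particle has a position in a fixed subset of $\R^d$ and a label in a fixed
finite set. Let $E_n$ be the set of unordered configurations of $n$ particles,
with $E_0=\{\emptyset\}$. The process $(\X_t)_{t\ge0}$ lives in
$E=\bigcup_{n\ge0}E_n$. All functions below are measurable.

The model is indexed by $u\in\Theta\subset\R^\ell$. We fix a point $\vartheta$
and an open ball $U\subset\Theta$ centred at $\vartheta$. Whenever the
parameter is omitted, it equals $\vartheta$.

\subsection{Dynamics of a BDMM process}

Between jumps the labels are frozen. The configuration then follows a process
$\Y$ whose vector of positions $\Z\in\R^{nd}$ solves
\[
d\Z_s=b(u,\Y_s)\,ds+\sigma(\Y_s)\,dB_s ,
\]
where $B$ is a standard Brownian motion. On each $E_n$ the coefficients are
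Lipschitz and equivariant under permutations of the particles, and $\sigma$ is
invertible. An ordering of the particles is chosen after each jump, and by
equivariance this choice is immaterial. If there is a reflecting or periodic
boundary, $d\Z$ stands for the increment without the boundary term.

A jump has a type $\gamma\in\{\beta,\delta,\tau\}$ (birth, death, mutation).
From $\x$, jumps of type $\gamma$ occur at rate $\gamma(u,\x)$ and lead to a
configuration drawn from the probability
$k_\gamma(u,\x,\y)\,\nu_\gamma(\x,d\y)$, where $\nu_\gamma$ does not depend on
$u$. Only births are possible from $\emptyset$. The total rate
$\alpha=\beta+\delta+\tau$ is bounded on $E$. More precisely, the motion
$(\Y,B)$ is first run for all times. Conditionally on it, the first jump occurs
in $ds$, has type $\gamma$ and lands in $d\y$ with probability
\begin{equation}\label{jump}
e^{-\int_0^s\alpha(\Y_{s'})\,ds'}\,
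\gamma(\Y_s)\,k_\gamma(\Y_s,\y)\,\nu_\gamma(\Y_s,d\y)\,ds .
\end{equation}
The construction then starts afresh from $\y$. Since $\alpha$ is bounded, the
jump times $T_n$ tend to infinity. The resulting process is a homogeneous
Markov process \cite{LLM}. We write $\P_\x$, $\E_\x$ and
$P_sg(\x)=\E_\x g(\X_s)$ for its law, expectation and semigroup under
$\vartheta$.

We record the $n$th jump as the triple
$\xi_n=(\X_{T_n-},\gamma_n,\X_{T_n})$. For a function $f$ of such triples, put
\[
Qf(\x)=\sum_{\gamma}\gamma(\x)\int_E f(\x,\gamma,\y)\,
k_\gamma(\x,\y)\,\nu_\gamma(\x,d\y),
\]
so that $Q1=\alpha$. Almost surely, every jump satisfies
$\gamma(\x)k_\gamma(\x,\y)>0$, and functions of jumps need only be defined on
this set. We use three additive functionals:
\[
N_t(f)=\sum_{T_n\le t}f(\xi_n),\qquad
A_t(g)=\int_0^tg(\X_s)\,ds,\qquad
I_t(V)=\int_0^tV(\X_s)^TdB_s .
\]
Here $V$ is an equivariant field with $nd$ rows on $E_n$, and the last integral
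is the sum of the It\^o integrals over the inter-jump intervals.

\section{Likelihood and LAN property}\label{sec:LAN}

\subsection{Likelihood of the BDMM process}

Multiplying the densities \eqref{jump} of the successive jumps, the probability
of no further jump before $t$, and the Girsanov densities of the successive
motions gives the likelihood of \cite[Theorem~1]{BL}:
\begin{multline}\label{lik}
\mathcal L_t(u)=e^{-A_t(\alpha(u,\cdot))}
\prod_{T_n\le t}\gamma_n(u,\X_{T_n-})\,k_{\gamma_n}(u,\X_{T_n-},\X_{T_n})\\
\times\exp\Big(\int_0^t\big[b(u,\cdot)^T(\sigma\sigma^T)^{-1}\big](\X_s)\,d\Z_s
-\frac12A_t\big(\|\sigma^{-1}b(u,\cdot)\|^2\big)\Big).
\end{multline}
The LAN property is a statement about this expression. We take \eqref{lik} as
the definition of $\mathcal L_t$, and never use the fact that it is a density.

\subsection{Local asymptotic normality}

We assume that $\gamma$, $k_\gamma$ and $b$ are differentiable in $u\in U$. For
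any of these functions $f$, we write $\nabla f$ for its gradient (or Jacobian
matrix) at $\vartheta$, and we set
\[
\Delta f=\sup_{u\in U}\|\nabla f(u,\cdot)-\nabla f(\vartheta,\cdot)\| .
\]
A quotient with zero denominator is read as $0$. The hypotheses are as follows,
for each type $\gamma$.

\begin{itemize}
\item[\textbf{(H)}] There are a measure $\mu$ on $E$, a number $r\in(0,1)$ and
finite constants $C(\x)$ such that
$|P_sg(\x)-\mu(g)|\le C(\x)\|g\|_\infty r^s$ for all $s>0$, all $\x\in E$ and
all bounded $g$.

\item[\textbf{(A)}] The following functions are bounded on $E$:
\[
\frac{\|\nabla\gamma\|^2}{\gamma},\qquad
\gamma\int_E\frac{\|\nabla k_\gamma\|^2}{k_\gamma}\,d\nu_\gamma,\qquad
\|\sigma^{-1}\nabla b\| .
\]

\item[\textbf{(B)}] The following functions are bounded on $E$:
\[
\frac{(\Delta\gamma)^2}{\gamma},\qquad
\gamma\int_E\frac{(\Delta k_\gamma)^2}{k_\gamma}\,d\nu_\gamma,\qquad
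\|\sigma^{-1}\|\,\Delta b .
\]
\end{itemize}
The three parts of (A) are the conditions A$(\gamma)$, A$(k_\gamma,\gamma)$ and
A$_{\rm move}$ of \cite{BL}. The same holds for (B), with $U$ the smallest of
the balls used there. Hypothesis (H) of \cite{BL} also asks that $\emptyset$ be
positive recurrent, which we do not need.

Define two functions of the jump $(\x,\gamma,\y)$ and a matrix field by
\[
\dot a=\frac{\nabla\gamma}{\gamma}(\x),\qquad
\dot c=\frac{\nabla k_\gamma}{k_\gamma}(\x,\y),\qquad
\dot v=\sigma^{-1}\nabla b ,
\]
and let $\phi=\dot a+\dot c$. The normalised score is
\begin{equation}\label{score}
M(t)=\frac1{\sqrt t}\Big(N_t(\phi)-A_t(Q\phi)+I_t(\dot v)\Big).
\end{equation}
This is the vector $M^\vartheta(t)$ of \cite{BL}. Indeed, the contributions of
$\dot a$ and $\dot c$ from jumps of type $\gamma$ are the terms
$M_\gamma^\vartheta$ and $M_{k_\gamma}^\vartheta$ there (a non-negative function
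has zero gradient at its zeros). The last term is $M_L^\vartheta$, because
$\nabla b^T(\sigma\sigma^T)^{-1}(d\Z-b\,ds)=\dot v^TdB$. The empirical and
limiting information matrices are
\[
\langle M\rangle(t)=\frac1tA_t(j),\qquad J=\mu(j),
\]
where $j$ is the following function on $E$, bounded by (A):
\begin{equation}\label{info}
j=\sum_\gamma\Big(\frac{\nabla\gamma\,\nabla\gamma^T}{\gamma}
+\gamma\int_E\frac{\nabla k_\gamma\nabla k_\gamma^T}{k_\gamma}\,d\nu_\gamma\Big)
+\nabla b^T(\sigma\sigma^T)^{-1}\nabla b
=Q(\dot a\dot a^T+\dot c\dot c^T)+\dot v^T\dot v .
\end{equation}

Finally, let $h\in\R^\ell$ and $\vartheta_t=\vartheta+h/\sqrt t$, with $t$ large
enough that $\vartheta_t\in U$. The jumps that are possible under $\vartheta_t$
but not under $\vartheta$ are accounted for by $D_t=A_t(\zeta_t)$, where
\[
\zeta_t=\sum_\gamma\Big(\gamma(\vartheta_t,\cdot)\1_{\gamma=0}
+\gamma\int_{\{k_\gamma=0\}}k_\gamma(\vartheta_t,\cdot)\,d\nu_\gamma\Big)\ge0 .
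\]
Note that $D_t=0$ as soon as the zero sets of $\gamma(u,\cdot)$ and
$k_\gamma(u,\cdot)$ do not depend on $u\in U$.

\begin{theorem}\label{LAN}
Assume \textup{(H)}, \textup{(A)} and \textup{(B)}. For all $\x_0\in E$ and
$h\in\R^\ell$, under $\P_{\x_0}$ and as $t\to\infty$,
\begin{equation}\label{expansion}
\log\frac{\mathcal L_t(\vartheta+h/\sqrt t)}{\mathcal L_t(\vartheta)}
=h^TM(t)-\frac12h^T\langle M\rangle(t)h-D_t+o_{\P}(1),
\end{equation}
and, in distribution,
\begin{equation}\label{clt}
\big(M(t),\langle M\rangle(t)\big)\longrightarrow\big(\mathcal N(0,J),J\big).
\end{equation}
In particular, the LAN expansion, that is \eqref{expansion} without $D_t$,
holds whenever the zero sets of the rates and kernels do not depend on
$u\in U$. In general, it holds if and only if $D_t\to0$ in probability.
\end{theorem}

\begin{rem}[Comparison with {\cite[Theorem~2]{BL}}]
Three points of the statement in \cite{BL} call for a comment.
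\begin{enumerate}
\item The limit in \eqref{clt} is printed there with $tJ$ in place of $J$,
which is a misprint.
\item The term $D_t$ is absent there. The proof tacitly takes it to be zero,
for instance when it rewrites $\gamma(\vartheta_t,\cdot)-\gamma$ as
$(\gamma(\vartheta_t,\cdot)/\gamma-1)\gamma$. Example~\ref{ex:D} shows that the
stated hypotheses do not allow one to drop $D_t$. Theorem~\ref{LAN} yields the
expansion of \cite{BL} in every case where that expansion is true.
\item The conditions on the drift are introduced there ``for all $n\ge1$'', and
are used as bounds on the whole of $E$. We read them in the same way. With
bounds depending on $n$, the matrix $J$ need not exist (Example~\ref{ex:n}).
\end{enumerate}
\end{rem}

\subsection{Examples}

The parametrisations treated in \cite[Section~3.3]{BL} are constant or linear
rates, Gaussian mixtures and Gibbs densities for the births, transition
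matrices with a fixed pattern of zeros for the mutations, and Langevin drifts.
In all of them the zero sets are locally constant around an interior parameter,
so that $D_t=0$.

For the next two examples, take $\beta=1$, $\delta=2\cdot\1_{\x\ne\emptyset}$,
two labels, and kernels that do not depend on $u\in\R$. The number of particles
is then an $M/M/1$ queue, and the process regenerates at $\emptyset$. It has a
stationary law $\mu$, with $\mu(E_n)=2^{-n-1}$. Hypothesis (H) holds for every
$u$ by the usual coupling. Two copies with the same birth and death clocks are
both empty when the longer queue empties, and from $n$ particles this takes a
time $T$ with $\E e^{(3-2\sqrt2)T}\le2^{n/2}$.

\begin{exa}[The term $D_t$ is needed]\label{ex:D}
Let the motion be Brownian and let $\tau(u,\x)=u^2\1_{\x\ne\emptyset}$. Then
(A) and (B) hold at every $\vartheta\in\R$. At $\vartheta=0$ no mutation occurs,
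and $M(t)=\langle M\rangle(t)=0$. However, the log-likelihood ratio equals
$-D_t=-h^2t^{-1}A_t(\1_{\x\ne\emptyset})$, which tends to $-h^2/2$.
\end{exa}

\begin{exa}[The bounds cannot depend freely on $n$]\label{ex:n}
Let $\tau=0$, let $\sigma$ be the identity, and let every coordinate of
$b(u,\cdot)$ equal $2^nu$ on $E_n$. The functions in (A) and (B) are bounded on
each $E_n$, but $\mu(j)=\sum_n nd\,4^n2^{-n-1}=\infty$.
\end{exa}

\section{Discussion}\label{sec:disc}

The argument uses somewhat less than \cite{BL}. The gradients need not be
continuous in the parameter. Ergodicity enters only through Lemma~\ref{lem:lln}
below, whose proof needs convergence in total variation but no rate. The
particular form of the measures $\nu_\gamma$ plays no role, so the proof covers
other jump-move processes in the sense of \cite{LLM} with a diffusive motion
and finitely many types of jumps.

On the other hand, we rely on the boundedness in (A) and (B), which keeps all
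the exponentials below bounded. Mere $\mu$-integrability would call for a
localisation. As in \cite{BL}, passing from LAN to the efficiency of the
maximum likelihood estimator requires further conditions, which we do not
discuss.

\appendix

\section{Proof of Theorem~\ref{LAN}}\label{app:proof}

We write $\P$ and $\E$ for $\P_{\x_0}$ and $\E_{\x_0}$. We need a law of large
numbers and an exact identity, both proved at the end of this appendix.

\begin{lem}\label{lem:lln}
Assume \textup{(H)}. If the functions $g_t:E\to\mathbb C$ are uniformly bounded
and converge pointwise to $g$ as $t\to\infty$, then $t^{-1}A_t(g_t)\to\mu(g)$
in $L^1(\P)$.
\end{lem}

\begin{lem}\label{lem:exp}
Let $F$ be a complex function of the jumps with $|F|\le1$, and let $V$ be a
bounded equivariant real vector field. For every $t\ge0$ and every initial
configuration, the variable
\[
W_t=\prod_{T_n\le t}F(\xi_n)\;
\exp\Big(\ii I_t(V)-A_t\big(Q(F-1)-\tfrac12\|V\|^2\big)\Big)
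\]
has expectation $1$.
\end{lem}

\noindent\underline{First step:} \textit{The log-likelihood ratio.}
For a jump $(\x,\gamma,\y)$ and $u\in U$, set
\[
a(u)=\frac{\gamma(u,\x)}{\gamma(\x)}-1,\qquad
c(u)=\frac{k_\gamma(u,\x,\y)}{k_\gamma(\x,\y)}-1,\qquad
v(u)=\sigma^{-1}\big(b(u,\cdot)-b\big).
\]
These functions vanish at $u=\vartheta$, where their derivatives are $\dot a$,
$\dot c$ and $\dot v$. Let
\[
G=\frac{\|\nabla\gamma\|+\Delta\gamma}{\gamma}
+\frac{\|\nabla k_\gamma\|+\Delta k_\gamma}{k_\gamma},\qquad
K=\sup_E\big(\|\sigma^{-1}\nabla b\|+\|\sigma^{-1}\|\Delta b\big).
\]
Hypotheses (A) and (B) say that $Q(G^2)$ is bounded and that $K<\infty$. Since
$Q1$ is bounded, so is $QG$. We have $\|\phi\|\le G$ and $\|\dot v\|\le K$, and
the mean value inequality gives
\begin{equation}\label{dom}
|a(u)|+|c(u)|\le G\,\|u-\vartheta\|,\qquad \|v(u)\|\le K\,\|u-\vartheta\| .
\end{equation}

Fix $\x$ and $\gamma$ with $\gamma(\x)>0$. As $k_\gamma$ and
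$k_\gamma(u,\cdot)$ are probability densities,
\begin{equation}\label{mass}
\int_Ec(u)\,k_\gamma\,d\nu_\gamma
=-\int_{\{k_\gamma=0\}}k_\gamma(u,\cdot)\,d\nu_\gamma\le0 .
\end{equation}
Take $u=\vartheta+\varepsilon z$, divide by $\varepsilon$ and let
$\varepsilon\downarrow0$. By \eqref{dom} and dominated convergence,
$z^T\int\dot c\,k_\gamma\,d\nu_\gamma\le0$ for all $z\in\R^\ell$, so this
integral vanishes. Since $\dot a$ does not depend on $\y$, it follows that
$Q(\dot a\dot c^T)=0$. Hence, by \eqref{info},
\begin{equation}\label{info2}
j=Q(\phi\phi^T)+\dot v^T\dot v .
\end{equation}

Write $a_t,c_t,v_t$ for the values of $a,c,v$ at $u=\vartheta_t$, and let
$\Lambda_t\in[-\infty,\infty)$ be the left-hand side of \eqref{expansion}. By
\eqref{mass}, $\alpha(\vartheta_t,\cdot)-\alpha=Q(a_t+c_t)+\zeta_t$.
Substituting $d\Z=b\,ds+\sigma\,dB$ in \eqref{lik}, we therefore get
\begin{equation}\label{loglik}
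\Lambda_t+D_t=N_t\big(\log(1+a_t)+\log(1+c_t)\big)+I_t(v_t)
-A_t\big(Q(a_t+c_t)+\tfrac12\|v_t\|^2\big).
\end{equation}

\bigskip
\noindent\underline{Second step:} \textit{The joint characteristic function.}
Fix $p\in\R$ and $q\in\R^\ell$, and put $\eta=ph+q$. We compute the limit of
$\E H_t$, where
\[
H_t=\1_{\Lambda_t>-\infty}\exp\big(\ii p(\Lambda_t+D_t)+\ii q^TM(t)\big).
\]
For $a,c\ge-1$ and $w\in\R$, let
\[
\Phi(a,c,w)=(1+a)^{\ii p}(1+c)^{\ii p}e^{\ii w},\qquad
R(a,c,w)=\Phi(a,c,w)-1-\ii(pa+pc+w),
\]
with the convention $0^{\ii p}=0$, also when $p=0$. Set
$w_t=q^T\phi/\sqrt t$ and $V_t=pv_t+\dot vq/\sqrt t$. By \eqref{score} and
\eqref{loglik},
\[
H_t=\prod_{T_n\le t}\Phi(a_t,c_t,w_t)(\xi_n)\;
\exp\Big(\ii I_t(V_t)
-\ii A_t\big(Q(pa_t+pc_t+w_t)+\tfrac p2\|v_t\|^2\big)\Big).
\]
Thus Lemma~\ref{lem:exp}, applied with $F=\Phi(a_t,c_t,w_t)$ and $V=V_t$, reads
\begin{equation}\label{identity}
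\E\big[H_t\,e^{-A_t(\psi_t)}\big]=1,\qquad\text{where}\quad
\psi_t=Q\big(R(a_t,c_t,w_t)\big)-\tfrac12\|V_t\|^2-\tfrac{\ii p}2\|v_t\|^2 .
\end{equation}

Near the origin, Taylor's formula gives
\[
R(a,c,w)=-\tfrac{\ii p}2(a^2+c^2)-\tfrac12(pa+pc+w)^2+o(a^2+c^2+w^2).
\]
Away from the origin we have $|R|\le2+|pa+pc+w|$. Hence there is a constant
$C_p$ such that $|R|\le C_p(a^2+c^2+w^2)$ everywhere, and by \eqref{dom},
\[
t\,|R(a_t,c_t,w_t)|\le C_p\big(\|h\|^2+\|q\|^2\big)G^2 .
\]
Together with \eqref{dom}, this shows that the functions $t\psi_t$ are
uniformly bounded. Moreover
$\sqrt t\,(a_t,c_t,v_t)\to(h^T\dot a,\,h^T\dot c,\,\dot vh)$ pointwise. By
dominated convergence under $Q$, the functions $t\psi_t$ converge pointwise to
\begin{align*}
\psi&=-\tfrac{\ii p}2\Big(Q\big((h^T\dot a)^2+(h^T\dot c)^2\big)
+\|\dot vh\|^2\Big)
-\tfrac12\Big(Q\big((\eta^T\phi)^2\big)+\|\dot v\eta\|^2\Big)\\
&=-\tfrac{\ii p}2\,h^Tjh-\tfrac12\,\eta^Tj\eta ,
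\end{align*}
where the last equality uses \eqref{info} and \eqref{info2}.

The variables $A_t(\psi_t)=t^{-1}A_t(t\psi_t)$ are uniformly bounded, and they
tend to $\mu(\psi)$ in probability by Lemma~\ref{lem:lln}. Since $|H_t|\le1$,
identity \eqref{identity} yields
\[
\big|e^{-\mu(\psi)}\,\E H_t-1\big|
\le\E\big|e^{-\mu(\psi)}-e^{-A_t(\psi_t)}\big|\longrightarrow0 .
\]
We have proved that
\begin{equation}\label{main}
\E H_t\longrightarrow
\exp\Big(-\frac{\ii p}2\,h^TJh-\frac12\,(ph+q)^TJ(ph+q)\Big).
\end{equation}

\bigskip
\noindent\underline{Third step:} \textit{Conclusion.}
Taking $p=0$ and $q=0$ in \eqref{main} gives $\P(\Lambda_t>-\infty)\to1$, so the
indicator in $H_t$ has no effect on limits. We now use L\'evy's continuity
theorem twice. Taking $p=0$ shows that $M(t)\to\mathcal N(0,J)$ in
distribution. Taking $q=-ph$ shows that
\[
\Lambda_t+D_t-h^TM(t)\longrightarrow-\tfrac12h^TJh
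\]
in distribution, hence in probability. Finally, $\langle M\rangle(t)\to J$ in
probability by Lemma~\ref{lem:lln}. This proves \eqref{expansion} and
\eqref{clt}. \qed

\subsection{Proof of Lemma~\ref{lem:lln}}

Taking $g=1$ in (H) shows that $\mu$ is a probability. If real functions $f_t$
are uniformly bounded and tend to $0$ pointwise, then for each $s>0$,
\begin{equation}\label{mix}
|\E f_t(\X_{st})|\le|\mu(f_t)|+C(\x_0)\|f_t\|_\infty\,r^{st}\longrightarrow0 .
\end{equation}
By \eqref{mix} and dominated convergence in $s$,
\[
\E\big|t^{-1}A_t(g_t-g)\big|\le\int_0^1\E\,|g_t-g|(\X_{st})\,ds
\longrightarrow0 .
\]
It remains to treat a fixed function $g$, which we may assume real with
$\mu(g)=0$. Then $P_sg\to0$ pointwise as $s\to\infty$, by (H). The Markov
property, \eqref{mix} and dominated convergence give
\[
\E\big[\big(t^{-1}A_t(g)\big)^2\big]
=2\iint_{0<s<s'<1}\E\big[\big(g\,P_{(s'-s)t}\,g\big)(\X_{st})\big]\,ds\,ds'
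\longrightarrow0 ,
\]
which ends the proof. \qed

\subsection{Proof of Lemma~\ref{lem:exp}}

Let $(\Y,B)$ be the motion launched at time $0$ and run for all times. Put
\[
\mathcal E_s=\exp\Big(\ii\int_0^sV(\Y)^TdB+\frac12\int_0^s\|V(\Y_{s'})\|^2ds'\Big),
\qquad \kappa_s=\int_0^sQF(\Y_{s'})\,ds' .
\]
In the filtration of the motion, $\kappa$ is adapted. By It\^o's formula
$\mathcal E$ is a local martingale, and it is a martingale because it is
bounded on $[0,t]$. Since $Q1=\alpha$, we have
\[
W_s=\mathcal E_s\,e^{-\kappa_s}\,e^{\int_0^s\alpha(\Y_{s'})ds'}
\qquad\text{for }s<T_1,
\]
and at $s=T_1$ this expression is multiplied by $F(\xi_1)$. Its last factor
cancels the survival probability in \eqref{jump}. Conditioning on the motion,
we obtain
\begin{align*}
\E W_{t\wedge T_1}
&=\E\Big[\mathcal E_te^{-\kappa_t}
+\int_0^t\mathcal E_s\,e^{-\kappa_s}\,QF(\Y_s)\,ds\Big]\\
&=\E\Big[\mathcal E_t\Big(e^{-\kappa_t}+\int_0^te^{-\kappa_s}\,d\kappa_s\Big)\Big]
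=\E\,\mathcal E_t=1 ,
\end{align*}
where the second equality is the martingale property of $\mathcal E$.

This holds for every initial configuration and every horizon. The construction
starts afresh at $T_n$, so on $\{T_n\le t\}$ we may apply it from $\X_{T_n}$
with horizon $t-T_n$. Hence $\E W_{t\wedge T_{n+1}}=\E W_{t\wedge T_n}$, and all
these expectations equal $1$. Finally, $T_n\to\infty$ and
$|W_s|\le\exp\big(2t\|\alpha\|_\infty+\frac t2\|V\|_\infty^2\big)$ for
$s\le t$, so $\E W_t=1$ by dominated convergence. \qed

\section{Ancillary results}\label{app:anc}

The following proposition justifies the notation $\langle M\rangle$, and shows
that the limit $J=\lim\langle M\rangle(t)$ in \cite{BL} also holds almost
surely.

\begin{prop}
Under the hypotheses of Theorem~\ref{LAN}, $S_t=\sqrt t\,M(t)$ is a square
integrable martingale with angle bracket $A_t(j)$. Moreover,
$\langle M\rangle(t)\to J$ almost surely under each $\P_{\x_0}$.
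\end{prop}

\begin{proof}
Fix $t$ and $q$. Lemma~\ref{lem:exp} with $F=e^{\ii\varepsilon q^T\phi}$ and
$V=\varepsilon\dot vq$ gives
$\E\exp(\ii\varepsilon q^TS_t-A_t(\chi_\varepsilon))=1$, where
\[
\chi_\varepsilon=Q\big(e^{\ii\varepsilon q^T\phi}-1-\ii\varepsilon q^T\phi\big)
-\tfrac{\varepsilon^2}2\|\dot vq\|^2 .
\]
By \eqref{info2}, $\varepsilon^{-2}\chi_\varepsilon\to-\frac12q^Tjq$ pointwise
and boundedly as $\varepsilon\to0$. Therefore
\[
\E e^{\ii\varepsilon q^TS_t}-1
=\E\big[e^{\ii\varepsilon q^TS_t}\big(1-e^{-A_t(\chi_\varepsilon)}\big)\big]
=-\tfrac{\varepsilon^2}2\,q^T\E[A_t(j)]\,q+o(\varepsilon^2).
\]
Fatou's lemma, applied to $\varepsilon^{-2}(1-\cos(\varepsilon q^TS_t))$, shows
that $S_t$ is square integrable. The expansion then gives $\E S_t=0$ and
$\E S_tS_t^T=\E A_t(j)$, for every initial configuration. As $S$ and $A(j)$ are
additive functionals, the Markov property implies that $S$ and $SS^T-A(j)$ are
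martingales. The same argument applies to each of the seven summands of $S$ and
gives the corresponding summand of \eqref{info}.

By (H), $\mu(P_sg)=\lim_{t\to\infty}P_{t+s}g(\x_0)=\mu(g)$ for bounded $g$, so
$\mu$ is invariant. By Birkhoff's theorem, $t^{-1}A_t(j)$ converges almost
surely when $\X_0$ has law $\mu$, and the limit is $J$ by Lemma~\ref{lem:lln}.
Let $f(\x)=\P_\x(t^{-1}A_t(j)\to J)$. This event is invariant under time shifts,
so $f=P_sf$ for all $s$. Letting $s\to\infty$ in (H) gives $f=\mu(f)=1$.
\end{proof}

\end{document}
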